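# Isomonodromic deformations: Confluence in all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that isomonodromic deformations of irregular connections on the Riemann sphere are, locally in the times, limits of solutions of the Schlesinger equations. The limit holds in all deformation parameters at once, in any rank and for any formal type, ramified or not. It uses one simple pole for each time, and no smaller number suffices. The Hamiltonians and $\tau$-functions converge after an explicit renormalisation, and the symplectic forms converge as well.

## Introduction

This paper concerns the passage from Fuchsian to irregular isomonodromic deformations. Let $G\subset GL_m(\mathbb C)$ be a connected reductive group with Lie algebra $\mathfrak g$, and let $T$ be a polydisc centred at $0$. An *isomonodromic family* is a flat connection
$$\nabla=\mathrm d-A(\lambda,t)\,\mathrm d\lambda-\Omega,\qquad \Omega=\sum_k\Omega_k(\lambda,t)\,\mathrm dt_k,$$
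on $\mathbb P^1\times T$ whose coefficients are $\mathfrak g$-valued, rational in $\lambda$, zero at $\lambda=\infty$, and holomorphic away from the disjoint graphs of holomorphic functions $a_1(t),\dots,a_n(t)$. The condition at infinity can always be arranged locally by a Möbius transformation and a gauge transformation depending only on $t$. We call $\nabla$ a *Schlesinger family* if it has the form
$$\mathrm d-\sum_jA_j(t)\,\mathrm d\log(\lambda-u_j(t))\tag{0.1}$$
with distinct $u_j(t)$. Flatness then amounts to the Schlesinger equations, with Hamiltonians $H_j$:
$$\mathrm dA_j=\sum_{k\ne j}[A_k,A_j]\,\mathrm d\log(u_j-u_k),\qquad H_j=\sum_{k\ne j}\frac{\operatorname{Tr}(A_jA_k)}{u_j-u_k}.$$

Gaiur, Mazzocco and Rubtsov [GMR, Theorems 0.6 and 0.7] merge $r+1$ simple poles into a pole of Poincaré rank $r$. They show that this is a Poisson morphism and compute the limiting Hamiltonians; see also [KT]. Their procedure produces $r$ irregular times, whereas a generic $\mathfrak{sl}_m$ pole has $r(m-1)$ Jimbo–Miwa–Ueno times [JMU]. It also starts from an assumed asymptotic expansion of the residues.

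The mismatch in the number of times was singled out by Inaba [In] as a basic difficulty of the confluence problem. He constructs local unfoldings of all the generic unramified flows, but these move the local exponents and so are not isomonodromic. For unramified poles, the phase spaces have been unfolded by Hiroe [Hi], and the wild character varieties by Hiroe and Yamakawa [HY]. The confluence of a single linear system is studied in [Gl, HLR]. Limits of solutions and of $\tau$-functions of Painlevé equations are studied in [Ki, Kl, NN].

Here we obtain all the times, together with convergence of solutions. We call a pole *admissible* if, in the coordinate $z=\lambda-a_i(t)$, the family has a formal solution
$$\hat F(z,t)\,\Psi_0,\qquad \Psi_0=Z(z)\,e^{Q(z^{1/p},t)},\qquad \hat F\in G(\mathcal O(T)[[z]]),$$
with constant Stokes matrices, in the precise sense of Definition 1.1. This includes the poles of [JMU], and for $GL_m$ every formal type has an admissible representative. Let $\nu_i$ be the number of irregular times at $a_i$, that is, the dimension of the space (1.1) in which $Q$ varies. The family is *complete* if the positions of the poles and their irregular times are coordinates on $T$.

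**Theorem 0.1.** *Let $\nabla$ be an isomonodromic family with admissible poles.*

*(a) After shrinking $T$, there are Schlesinger families $\nabla^N$, $N\gg0$, which converge to $\nabla$ and in which exactly $\nu_i+1$ poles tend to $a_i$.*

*(b) If $\nabla$ is complete, the poles $u^N_j(t)$ of $\nabla^N$ are local coordinates on $T$. Moreover, any sequence of Schlesinger families converging to $\nabla$ eventually has at least $\nu_i+1$ non-zero residues near each singular point $a_i$.*

Convergence means that the finite poles approach the set $\{a_1(t),\dots,a_n(t)\}$ uniformly in $t$, and that the coefficients tend to $A$ and $\Omega$ locally uniformly away from that set.

**Remark 0.2.** For a generic $\mathfrak{sl}_m$ pole of Poincaré rank $r$, the optimal number of simple poles is thus $r(m-1)+1$. A non-zero orbit has dimension at least $2(m-1)$, so the orbits of the merging residues have total dimension at least
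$$2(m-1)\big(r(m-1)+1\big)=(r+1)m(m-1)+(r-1)(m-1)(m-2).$$
The first term on the right is the dimension of the co-adjoint orbit of the Takiff algebra. Hence for $r\ge2$ and $m\ge3$, no confluence preserving the dimension of the product of orbits can reach all the times.

The Hamiltonian structure nevertheless passes to the limit. At each pole write $\mathrm d\Psi_0\Psi_0^{-1}=A_0\,\mathrm d\lambda+\Omega_0$, and consider the Jimbo–Miwa–Ueno form
$$\varpi=-\sum_{i}\operatorname*{res}_{\lambda=a_i}\operatorname{Tr}\big(\hat F^{-1}\partial_z\hat F\;\Omega_0\big).$$

**Theorem 0.3.** *The families in Theorem 0.1(a) can be chosen with the following properties.*

*(a) Suppose that $Z=z^L$ with constant $L\in\mathfrak g$ at each pole, and let $\tau_0^N$ be the explicit product (4.1). Then*
$$\sum_jH^N_j\,\mathrm du_j^N-\mathrm d\log\tau_0^N\longrightarrow\varpi .$$
*Consequently, if $\tau^N$ is the Schlesinger $\tau$-function, $\mathrm d\log\tau=\varpi$, and $\tau^N,\tau_0^N,\tau$ are normalised to be $1$ at $t=0$, then $\tau^N/\tau_0^N\to\tau$ locally uniformly.*

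*(b) Suppose that $\nabla$ and the data of Definition 1.1 depend holomorphically on further parameters $\mu$, with asymptotics uniform in $\mu$ and with $a_i,Z,Q$ independent of $\mu$. Then, locally in $\mu$, the $\nabla^N$ are holomorphic in $\mu$. For fixed $t$, the Lie–Poisson symplectic form on the product of the orbits of the residues $A_j^N$ tends to that on the product of the Takiff orbits of the principal parts of $A$, both being pulled back to the $\mu$-space.*

Finally, for $\mathfrak{sl}_m$ we can drop admissibility at the price of more poles.

**Theorem 0.4.** *Let $\nabla$ be any isomonodromic family with $\mathfrak g=\mathfrak{sl}_m$.*

*(a) Over every relatively compact polydisc in $T$, $\nabla$ is a limit of Schlesinger families.*

*(b) Near every point of a dense open subset of $T$, the number of poles can be kept bounded, provided that finitely many regular points may be added to the list $a_1,\dots,a_n$.*

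Let us describe the proof of Theorem 0.1. We replace $e^Q$ by a product of powers with exponents of size $N$, a variant of Miwa's change of variables [Mi]. We encode the Stokes data in a smooth one-form, in the spirit of Boalch's $C^\infty$ approach [Bo], and cut off each root component where it has size $e^{-cN}$. The result is flat up to an exponentially small error, which we correct at $t=0$ only. The deformation amplifies this correction by at most $e^{CN|t|}$, so it stays small on a polydisc independent of $N$.

Section 1 contains the preliminaries, and Section 2 treats the normal form $\Psi_0$. Theorems 0.1, 0.3 and 0.4 are proved in Sections 3, 4 and 5 respectively.

Two questions remain open here. We do not know whether a bounded number of poles suffices in Theorem 0.4(a). We also do not treat the quantum counterpart, namely the convergence of solutions of the Knizhnik–Zamolodchikov equations.

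## 1. Isomonodromic deformations

We write $g\cdot\nabla=g\circ\nabla\circ g^{-1}$. Fix a Cartan subalgebra $\mathfrak h\subset\mathfrak g$, which we may take to consist of diagonal matrices. Let $\Phi\subset\mathfrak h^*$ consist of the roots and a basis of the characters of $\mathfrak g$. Near a pole $a$ we use the coordinates $(z,t)$, with $z=\lambda-a(t)$ in a disc $D=\{|z|<\rho\}$, $\rho<1$. We shrink $D$ and $T$ finitely many times, always independently of $N$.

### 1.1. Admissible poles and their times

**Definition 1.1.** The pole $a$ is *admissible* if there are $p\ge1$ and $Q,Z,\hat F$ as follows, where $z=w^p$ and $\zeta=e^{2\pi i/p}$.

- **(A1)** $Q=\sum_{k\ge1}Q_k(t)w^{-k}$ is a finite sum with holomorphic $\mathfrak h$-valued coefficients. For each $\alpha\in\Phi$, the pole order $\ell_\alpha\ge0$ of $\alpha(Q)$ in $w$ is independent of $t$. We put
$$\mathfrak z_k=\{X\in\mathfrak h:\ \alpha(X)=0\text{ for all }\alpha\in\Phi\text{ with }\ell_\alpha<k\}.$$
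- **(A2)** $Z(z)$ is a $G$-valued fundamental solution of a $t$-independent connection with at most a simple pole at $0$. Its monodromy $Z\mapsto Z\gamma$ satisfies $Q(\zeta w)=\sigma Q(w)$, where $\sigma=\operatorname{Ad}_\gamma^{-1}$.
- **(A3)** If $X(w)$ is a holomorphic $\mathfrak z_1$-valued germ with $X(\zeta w)=\sigma X(w)$, then the single-valued function $ZXZ^{-1}$ is holomorphic at $z=0$.
- **(A4)** The punctured disc is covered by open sectors $S$ with holomorphic maps $F_S:S\times T\to G$, asymptotic to $\hat F\in G(\mathcal O(T)[[z]])$ uniformly in $t$, such that $\nabla(F_SZe^Q)=0$.

Condition (A3) holds if $p=1$ and $Z$ commutes with $Q$, as in [JMU]. It also holds if $Z=z^L$ and the real parts of the eigenvalues of $L$ differ by less than $1$, because then $ZXZ^{-1}=o(|z|^{-1})$. For $GL_m$ this last condition can always be achieved by a meromorphic change of frame.

The map $\sigma$ rescales each $Q_k(0)$. It therefore preserves the centraliser of $\{Q_j(0)\}_{j\ge k}$ and its centre, and hence preserves $\mathfrak z_k$. The element $\gamma^p$ lies in the centraliser of all the $Q_j(0)$, which is a connected Levi subgroup. Thus $\sigma^p=1$ on $\mathfrak z_1$.

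Let $\pi_k=\frac1p\sum_{b=0}^{p-1}\zeta^{bk}\sigma^b$ be the projector of $\mathfrak z_1$ onto the eigenspace $\sigma=\zeta^{-k}$. Then $Q(t)$ belongs to the *space of irregular times*
$$\mathcal T=\bigoplus_{k\ge1}\pi_k(\mathfrak z_k)\,w^{-k},\qquad \nu=\dim\mathcal T.\tag{1.1}$$
The irregular types with the given $\sigma$ and the given orders $\ell_\alpha$ form an open subset of $\mathcal T$.

**Example 1.2.** If $\mathfrak g$ is semisimple, $p=1$ and the leading coefficient $Q_r$ is regular, then $\nu=r\dim\mathfrak h$. For the first Painlevé equation, $p=2$ and $Q=(t_5w^{-5}+t_3w^{-3}+t_1w^{-1})\operatorname{diag}(1,-1)$, so $\nu=3$.

### 1.2. Stokes data as a smooth one-form

Put $\nabla_0=\mathrm d-\mathrm d\Psi_0\Psi_0^{-1}$.

**Lemma 1.3.** *There are disjoint closed sectors $\Sigma_1,\dots,\Sigma_q$ in the punctured disc and a smooth map $F:D\times T\to G$, holomorphic in $t$ and with Taylor series $\hat F$ at $z=0$, such that $\nabla=F\cdot(\nabla_0+B)$. The form $B$ vanishes outside these sectors, and on each of them*
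$$B=\mathrm d\chi\sum_\alpha e^{\alpha(Q)}Zs_\alpha Z^{-1}.$$
*Here $\chi$ is a function of $\arg z$, constant near the edges, and $s_\alpha\in\mathfrak g_\alpha$ is constant. The sum runs over roots with $\ell_\alpha>0$ that satisfy, on the sector and for a fixed $c>0$,*
$$\operatorname{Re}\alpha(Q)\le-2c|w|^{-\ell_\alpha}.\tag{1.2}$$

*Proof.* On the overlap of two consecutive sectors of (A4) we have $F_{S'}\Psi_0=F_S\Psi_0C$ with $C\in G$ constant. Since $Z^{\pm1}$ has moderate growth, $e^QCe^{-Q}\to1$ as $z\to0$. Hence $C$ is unipotent, and $s=\log C$ satisfies $e^Qse^{-Q}\to0$.

In the overlap, choose a narrow sector on which the leading term of every non-zero $\alpha(Q)$ has non-zero real part. Then $s=\sum s_\alpha$ involves only roots satisfying (1.2). On this sector put
$$F=F_S\exp(\chi\,\Psi_0s\Psi_0^{-1}),$$
where $\chi$ goes from $0$ to $1$. Between the narrow sectors put $F=F_S$. The exponential factor differs from $1$ by a function all of whose derivatives vanish at $0$, so $F$ is smooth with Taylor series $\hat F$. Finally, $\nabla=(F\Psi_0)\cdot(\mathrm d+s\,\mathrm d\chi)$. ∎

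We also fix an open sector $\Sigma_*$ of small opening, disjoint from the $\Sigma_k$, and branches of $w$ and $Z$ on it.

### 1.3. Perturbations of the trivial bundle

For smooth objects, convergence means uniform convergence with all derivatives, uniformly in the parameters. We use the following standard facts.

**Lemma 1.4.** *(a) Let $\psi^N\to0$ be smooth $\mathfrak g$-valued $(0,1)$-forms supported in a fixed compact subset of $\mathbb C$. For large $N$ there is a unique smooth $\Gamma^N:\mathbb P^1\to G$ with $(\bar\partial+\psi^N)\Gamma^N=0$ and $\Gamma^N(\infty)=1$. Moreover $\Gamma^N\to1$.*

*(b) Let $J_i^N\to1$ be holomorphic $G$-valued maps on annuli whose outer circles bound disjoint discs. For large $N$ we have $J_i^N=(V_i^N)^{-1}V^N_\infty$. Here $V_i^N$ is holomorphic in the $i$-th disc, $V_\infty^N$ is holomorphic outside the inner circles, and $V^N_\infty(\infty)=1$. These factors are $G$-valued, are unique, and tend to $1$ locally uniformly.*

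*In both cases holomorphic dependence on parameters is preserved.*

*Proof.* (a) The Cauchy transform $\mathcal Kf=\frac1{\pi\lambda}*f$ is bounded in each $C^k$ norm on functions with fixed compact support. We solve $\Gamma=1-\mathcal K(\psi\Gamma)$ by a Neumann series, and the solution is smooth by elliptic regularity. It induces a holomorphic map from $\mathbb P^1$ to the affine variety $G\backslash GL_m$. This map is constant, so $\Gamma$ is $G$-valued.

(b) Let $U=\exp(\chi\log J_i)$ on the $i$-th annulus, with $\chi=1$ near the inner circle and $\chi=0$ near the outer one. Apply (a) to $\psi=-\bar\partial U\,U^{-1}$, extended by zero. Put $V_\infty=\Gamma^{-1}U$ and $V_i=\Gamma^{-1}UJ_i^{-1}$, extending $U$ outwards and $UJ_i^{-1}$ inwards by $1$.

Uniqueness in both parts follows from Liouville's theorem. ∎

Suppose that connections $\nabla_i$ on the discs and $\nabla'$ outside the inner circles satisfy $\nabla_i=J_i\cdot\nabla'$. Then $V_i\cdot\nabla_i$ and $V_\infty\cdot\nabla'$ form a global connection. We call this *patching*. By uniqueness, patching also applies to annuli that move with $t$.

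## 2. Confluence of the normal form

Choose $\sigma$-stable complements $\mathfrak z_\ell=\mathfrak v_\ell\oplus\mathfrak z_{\ell+1}$. Then
$$\mathcal T=\bigoplus_\ell\mathcal T_\ell,\qquad \mathcal T_\ell=\bigoplus_{k=1}^\ell\pi_k(\mathfrak v_\ell)w^{-k},$$
and accordingly $Q=\sum_\ell Q^{[\ell]}$. If $\mathfrak v_\ell\ne0$, then $\ell=\ell_\alpha$ for some $\alpha$. This $\alpha$ vanishes on $\mathfrak z_{\ell+1}$ but not on $Q_\ell(0)$, so $\xi_\ell:=Q^{[\ell]}_\ell(0)w^{-\ell}$ is non-zero. For $\theta\in\mathfrak v_\ell$ and $x\in\mathbb C$ put
$$e(\theta,x)=\sum_{k=1}^\ell\frac{x^k}{k}\,\pi_k(\theta)\,w^{-k}\in\mathcal T_\ell .$$

**Lemma 2.1.** *If $\mathfrak v_\ell\neq0$, there are pairs $(\theta_j,x_j)$, indexed by a set $I_\ell$, such that:*

1. *the $e(\theta_j,x_j)$ form a basis of $\mathcal T_\ell$, and their sum is $\xi_\ell$;*
2. *the $x_j$ are distinct and their arguments are arguments of $w$ on $\Sigma_*$;*
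3. *no non-zero difference of two diagonal entries of a $\theta_j$ is real.*

*Proof.* The vectors $e(\theta,x)$ span $\mathcal T_\ell$. Consider tuples of $\dim\mathcal T_\ell$ pairs. The condition that their vectors form a basis is Zariski open and non-empty. Since $\xi_\ell\neq0$, the same is true, for each $j$, of the condition that they form a basis when the $j$-th vector is replaced by $\xi_\ell$.

Choose a tuple satisfying all these conditions and (2). Then $\xi_\ell=\sum c_je(\theta_j,x_j)$ with every $c_j\ne0$, and replacing $\theta_j$ by $c_j\theta_j$ gives (1). The substitution $(\theta_j,x_j)\mapsto(e^{-i\ell\varphi}\theta_j,e^{i\varphi}x_j)$ preserves (1). For a generic small real $\varphi$, it preserves (2) and gives (3). ∎

The vector $x\partial_xe(\theta,x)$ is the image of $e(\theta,x)$ under the invertible operator $-w\partial_w$. By (1), the map $(x_j)\mapsto\sum e(\theta_j,x_j)$ is therefore a local biholomorphism at the chosen point. Put
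$$\varepsilon_\ell=N^{-1/\ell},$$
and define $x_j^N(t)$, for small $t$ and large $N$, by
$$\sum_{j\in I_\ell}e\big(\theta_j,x_j^N(t)\big)=\sum_{k=1}^\ell\varepsilon_\ell^{\ell-k}Q_k^{[\ell]}(t)\,w^{-k}.\tag{2.1}$$
The right-hand side is $\xi_\ell+O(|t|+\varepsilon_\ell)$. Thus $x_j^N(0)\to x_j$, and $x_j^N(t)-x_j^N(0)=O(|t|)$ uniformly in $N$.

Identify the disjoint union of the $I_\ell$ with $\{1,\dots,\nu\}$. For $j\in I_\ell$ set
$$w_j=\varepsilon_\ell x_j^N(t),\qquad z_j=w_j^p\in\Sigma_*,\qquad\Theta_j=-N\theta_j/p,$$
and set $z_0=0$. Using the principal logarithm, define
$$Q^N=\sum_{j=1}^{\nu}\sum_{b=0}^{p-1}\sigma^b(\Theta_j)\log\Big(1-\frac{\zeta^bw_j}{w}\Big),\qquad \Psi_0^N=Ze^{Q^N},\qquad\nabla_0^N=\mathrm d-\mathrm d\Psi^N_0(\Psi^N_0)^{-1}.$$
All cuts lie over $\Sigma_*\cup\{0\}$, and $Q^N(\zeta w)=\sigma Q^N(w)$. Different levels $\ell$ are unfolded at different scales, so that all the exponents $\Theta_j$ have the same size $N$.

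Let $\Delta_j$ be the disc with centre $z_j(0)$ and radius $\kappa|z_j(0)|$, for $j\geq1$. Multiples of $\Delta_j$ denote concentric dilations. For small $\kappa$ and large $N$, the discs $3\Delta_j$ are disjoint and contained in $\Sigma_*$.

**Lemma 2.2.** *There are constants $C,R_0$, independent of $\kappa$, such that the following hold for small $\kappa$ and large $N$.*

*(a) The flat connection $\nabla_0^N$ is logarithmic, with poles at $z_0,\dots,z_\nu$. For $j\geq1$ its residue at $z_j$ is $Z(z_j)\Theta_jZ(z_j)^{-1}$. Moreover $Q^N\to Q$ locally uniformly for $w\ne0$.*

*(b) If $\alpha$ is a root with $\ell=\ell_\alpha>0$, then $|\alpha(Q^N-Q)|\le C\varepsilon_\ell|w|^{-\ell-1}$ for $R_0\varepsilon_\ell\le|w|\le1$.*

*(c) At $t=0$ we have $\nabla_0^N=P_j\cdot(\mathrm d-\Theta_j\,\mathrm d\log(z-z_j))$ on $3\Delta_j$, where $P_j$ is holomorphic and $G$-valued, with $|P_j^{\pm1}|\le N^Ce^{C\kappa N}$.*

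*(d) For $|t|$ small, depending on $\kappa$ but not on $N$, we have $z_j(t)\in\frac14\Delta_j$. The function $g^N=\Psi_0^N(z,t)\Psi_0^N(z,0)^{-1}$ extends to a single-valued holomorphic $G$-valued function on $D\setminus\bigcup_j\frac12\Delta_j$, and $|(g^N)^{\pm1}|\le N^Ce^{C_\kappa N|t|}$ there, for a constant $C_\kappa$.*

*Proof.* (a), (b). Near $w=0$, the coefficients of $\mathrm dw/w$ and $\mathrm dt_k$ in $\mathrm dQ^N$ are holomorphic and equivariant. So the pole at $z_0$ is logarithmic by (A2) and (A3). At the other $z_j$ the assertion is immediate.

Let $R_0=2\sup|x_j^N(t)|$. For $|w|\ge R_0\varepsilon_\ell$, the $\mathfrak v_\ell$-component of $Q^N$ is
$$N\sum_{j\in I_\ell}\sum_{k\ge1}\frac{w_j^k}{k}\,\pi_k(\theta_j)\,w^{-k}.$$
By (2.1), the terms with $k\le\ell$ add up to $Q^{[\ell]}$. The remainder is $O(\varepsilon_\ell|w|^{-\ell-1})$. This proves the convergence. It also proves (b), since $\alpha$ vanishes on $\mathfrak v_{\ell'}$ for $\ell'>\ell_\alpha$, while $\varepsilon_{\ell'}\le\varepsilon_{\ell_\alpha}$ for $\ell'\le\ell_\alpha$.

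(c) Write $Q^N=\Theta_j\log(z-z_j)+Y_j+\text{const}$, with $Y_j$ holomorphic and $Y_j(z_j)=0$. Every other singular point of $Q^N$ in the $w$-plane is at distance at least a fixed multiple of $|w_j|$ from $w_j$. Hence $z\partial_zY_j=O(N)$ on $3\Delta_j$, uniformly for small $\kappa$, and $Y_j=O(\kappa N)$. Take $P_j=Ze^{Y_j}$. The factor $Z^{\pm1}$ costs only a power of $N$, because $|z_j|\ge\text{const}\cdot N^{-p}$.

(d) We have $|w_j(t)-w_j(0)|=O(|t|\,|w_j(0)|)$, which gives the first assertion. Moreover $g^N=\exp(ZXZ^{-1})$, where
$$X=\sum_{j,b}\sigma^b(\Theta_j)\log\frac{w-\zeta^bw_j(t)}{w-\zeta^bw_j(0)}.$$
Outside the discs $\frac12\Delta_j$, each ratio is $1+O(|t|/\kappa)$. So $X$ is holomorphic and equivariant there, including at $w=0$, and $X=O(N|t|/\kappa)$. By (A3), $(g^N)^{\pm1}$ is holomorphic at $z=0$. For $|z|\ge N^{-p-1}$ the bound follows from $(g^N)^{\pm1}=Ze^{\pm X}Z^{-1}$. For smaller $|z|$ it follows from the maximum principle. ∎

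## 3. Confluence procedure

We call a sequence of smooth functions or forms *negligible* if there is $c'>0$ such that each of its $C^k$ norms is $O(e^{-c'N})$. Factors that are powers of $N$, even powers depending on $k$, do not affect this property. The local constructions below are made at every pole $a_i$.

### 3.1. Truncation of the Stokes data

By (1.2) and Lemma 2.2(b), we can fix $R\ge R_0$ so that, on each $\Sigma_k$ and for each root occurring there,
$$\operatorname{Re}\alpha(Q^N)\le-c|w|^{-\ell_\alpha}\qquad\text{for }|w|\ge R\varepsilon_{\ell_\alpha}.\tag{3.1}$$
Let $\beta$ be a smooth function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put $\beta_\alpha=\beta\big(|w|/(R\varepsilon_{\ell_\alpha})\big)$ and
$$\tilde\nabla^N=\nabla_0^N+B^N,\qquad B^N=\mathrm d\chi\sum_\alpha\beta_\alpha\,e^{\alpha(Q^N)}Zs_\alpha Z^{-1},$$
with $B^N=0$ outside the sectors $\Sigma_k$.

**Lemma 3.1.** *The form $B^N$ vanishes on $\Sigma_*$ and near $0$, and $B^N\to B$. The curvature of $\tilde\nabla^N|_{t=0}$ is negligible. Outside the discs $\frac12\Delta_j$, and for $t$ as in Lemma 2.2(d),*
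$$\tilde\nabla^N=g^N\cdot\operatorname{pr}^*\big(\tilde\nabla^N|_{t=0}\big),\qquad\operatorname{pr}(z,t)=z.\tag{3.2}$$

*Proof.* The vanishing is clear. By (3.1), each derivative of $B^N$ is bounded, uniformly in $N$, by a power of $|z|^{-1}$ times $e^{-c/|w|}$. Together with Lemma 2.2(a), this gives $B^N\to B$.

On each $\Sigma_k$ we have
$$\tilde\nabla^N=\Psi_0^N\cdot\Big(\mathrm d+\mathrm d\chi\sum_\alpha\beta_\alpha s_\alpha\Big).$$
The connection in brackets is independent of $t$, which gives (3.2). The curvature of $\tilde\nabla^N$ is
$$\sum_\alpha\mathrm d\beta_\alpha\wedge\mathrm d\chi\;e^{\alpha(Q^N)}Zs_\alpha Z^{-1}.$$
On the support of $\mathrm d\beta_\alpha$, the modulus $|w|$ is comparable to $\varepsilon_{\ell_\alpha}$ and $|w|^{-\ell_\alpha}\ge(2R)^{-\ell_\alpha}N$. So the curvature is negligible by (3.1). ∎

### 3.2. The Fuchsian system at the initial time

In this subsection $t=0$.

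**Proposition 3.2.** *For a suitable fixed $\kappa$, there are rational $\mathfrak g$-valued functions $A_*^N(\lambda)$, zero at infinity and with at most simple poles at the points $a_i+z_j$, which converge to $A(\lambda,0)$ away from the $a_i$. On each disc $D$,*
$$\mathrm d-A_*^N\mathrm d\lambda=M^N\cdot(\tilde\nabla^N+\eta),$$
*where $M^N$ is smooth and $M^N\to F$. The one-form $\eta$ is negligible, vanishes on every $\Delta_j$, and is a holomorphic $(1,0)$-form near $z=0$.*

*Proof.* We first construct $A_*^N$, and then remove the error on the discs $\Delta_j$.

Let $\chi_0$ be smooth, equal to $0$ for $|z|\le\rho/4$ and to $1$ for $|z|\ge\rho/2$. Put
$$F^N=F\exp\big(-\chi_0Z(Q^N-Q)Z^{-1}\big).$$
Then $F^N\to F$, and $F^N\cdot\tilde\nabla^N=\nabla$ for $|z|\ge\rho/2$. Extend these connections by $\nabla$ to all of $\mathbb P^1$.

The $(0,1)$-part of the resulting connection is $\bar\partial+\psi^N$. Here $\psi^N\to0$, because $B^N\to B$ and $F\cdot(\nabla_0+B)=\nabla$. Applying the gauge transformation $(\Gamma^N)^{-1}$ of Lemma 1.4(a), we get a connection $\mathrm d-\tilde A\,\mathrm d\lambda$. On $D$ it equals $M_1\cdot\tilde\nabla^N$, where $M_1=(\Gamma^N)^{-1}F^N\to F$.

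Comparing $(0,1)$-parts shows that $M_1$ is holomorphic on $\Sigma_*$ and near $0$. So $\tilde A$ is meromorphic near each $z_j$, with at most a simple pole there. At infinity $\tilde A=O(\lambda^{-1})$. By Lemma 3.1, the function $\partial_{\bar\lambda}\tilde A$, extended by zero across the poles, is negligible and has support in a fixed compact set. Hence
$$A_*^N=\tilde A-\mathcal K(\partial_{\bar\lambda}\tilde A)$$
is rational, with the required poles and limit. On $D$,
$$\mathrm d-A_*^N\mathrm d\lambda=M_1\cdot(\tilde\nabla^N+\eta_1),$$
where $\eta_1$ is a negligible $(1,0)$-form, holomorphic on $\Sigma_*$ and near $0$. Say $\eta_1=O(e^{-c_1N})$. The constant $c_1$ does not involve $\kappa$, so we may fix $\kappa$ with $4C\kappa<c_1/2$.

On $3\Delta_j$ use the coordinate $y=(z-z_j)/(2\kappa|z_j|)$, so that $|y|<3/2$. By Lemma 2.2(c),
$$\tilde\nabla^N+\eta_1=P_j\cdot\big(\mathrm d-(\Theta_j/y+f(y))\,\mathrm dy\big),\qquad f=O(N^{2C}e^{(2C\kappa-c_1)N}),$$
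with $f$ holomorphic. We look for a fundamental solution $Uy^{\Theta_j}$ of the inner connection, with $U=1+\sum_{k\ge1}U_ky^k$. The equations are
$$(k-\operatorname{ad}\Theta_j)U_k=(yfU)_k,\qquad k\ge1.\tag{3.3}$$

By Lemma 2.1(3), each eigenvalue of $\operatorname{ad}\Theta_j$ on $\mathfrak{gl}_m$ is either zero or has imaginary part of size $N$. For large $N$, the operators $(k-\operatorname{ad}\Theta_j)^{-1}$ therefore have norm at most $1$ for the entrywise $\ell^1$ norm. So (3.3) is solved by contraction in the Banach algebra norm $\|U\|=\sum_k|U_k|$, and $\|U-1\|\le2\|f\|$. Cauchy's estimates give $\|f\|=O(\sup|f|)$. The equations (3.3) can also be solved by a formal product of factors $\exp(X_ky^k)$ with $X_k\in\mathfrak g$. By uniqueness, $U$ is $G$-valued.

Put $U^{(j)}=P_jUP_j^{-1}$. On $2\Delta_j$ we then have
$$\tilde\nabla^N+\eta_1=U^{(j)}\cdot\tilde\nabla^N,\qquad U^{(j)}-1=O(N^{4C}e^{-c_1N/2}).$$
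Let $\chi_j$ be rescaled copies of a fixed cut-off, equal to $1$ on $\Delta_j$ and supported in $\frac32\Delta_j$. Put $\hat U=\exp(\sum_j\chi_j\log U^{(j)})$, so that $\hat U-1$ is negligible. Define
$$M^N=M_1\hat U,\qquad\tilde\nabla^N+\eta=\hat U^{-1}\cdot(\tilde\nabla^N+\eta_1).$$
Then $\eta=0$ on $\Delta_j$, and $\eta=\eta_1$ outside the $2\Delta_j$. On $2\Delta_j\setminus\Delta_j$, each derivative of the coefficients of $\tilde\nabla^N$ is bounded by a power of $N$. So $\eta$ is negligible. ∎

### 3.3. Proof of Theorem 0.1(a)

Say $\eta=O(e^{-c_2N})$ in every $C^k$ norm. Shrink $T$ so that Lemma 2.2(d) applies and $2C_\kappa|t|\le c_2/2$. Then
$$\eta^N=g^N(\operatorname{pr}^*\eta)(g^N)^{-1},$$
extended by zero to the discs $\Delta_j$, is negligible uniformly in $t$. Consider the connection
$$\nabla^N_{\rm loc}=\tilde\nabla^N+\eta^N\qquad\text{on }D\times T.$$

This connection is flat. Indeed, on $\Delta_j\times T$ it equals $\nabla_0^N$. Outside the $\frac12\Delta_j$ it equals $g^N\cdot\operatorname{pr}^*(\tilde\nabla^N|_{t=0}+\eta)$ by (3.2), and this is flat by Proposition 3.2. Near each of $z_0,\dots,z_\nu$ it differs from $\nabla_0^N$ by a holomorphic form, so its poles are logarithmic.

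The coefficient of $\mathrm d\bar z$ in $F\cdot\nabla_{\rm loc}^N$ is holomorphic in $t$ and tends to $0$. Cut it off near $\partial D$ and apply Lemma 1.4(a) in the variable $z$. On a smaller disc we obtain smooth maps $W_1^N\to F$, holomorphic in $t$, such that $\nabla_i^N=W_1^N\cdot\nabla_{\rm loc}^N$ has a connection form of type $(1,0)$. The map $W_1^N$ is holomorphic near the poles. Thus $\nabla_i^N$ is a flat meromorphic connection with logarithmic poles, and $\nabla_i^N\to\nabla$ for $z\ne0$.

It remains to patch. Take fixed annuli in the $\lambda$-plane around the points $a_i(0)$. For $T$ small, they stay inside the discs just considered and the poles stay inside their inner circles. Outside the inner circles, define $Y(\lambda,t)$ by $\mathrm d_tY=\Omega Y$ and $Y(\lambda,0)=1$. Then $Y(\infty,t)=1$, and
$$\nabla'_N:=Y\cdot(\mathrm d-A_*^N(\lambda)\,\mathrm d\lambda)\longrightarrow\nabla .$$

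At $t=0$, the map $W_1^N(M^N)^{-1}$ is an isomorphism from $\nabla'_N$ to $\nabla_i^N$ over the $i$-th annulus, and it tends to $1$. Both connections are flat, so parallel transport at fixed $\lambda$ extends it to a holomorphic isomorphism $J_i^N$ for all $t\in T$. Both connections tend to $\nabla$, so $J_i^N\to1$.

Patching now gives flat connections $\nabla^N\to\nabla$ on $\mathbb P^1\times T$. Their coefficients vanish at infinity, and their finite poles are logarithmic and lie at the points $u_j=a_i+z_j$, $j=0,\dots,\nu_i$. By Liouville's theorem they have the form (0.1). ∎

For later use we record that, on a fixed disc around each $a_i$,
$$\nabla^N=W^N\cdot(\nabla_0^N+B^N+\eta^N),\qquad W^N=V_i^NW_1^N\longrightarrow F,\tag{3.4}$$
and that $W^N$ is holomorphic near $z_0,\dots,z_\nu$.

### 3.4. Proof of Theorem 0.1(b)

By (2.1), the map $(a,Q)\mapsto(a,a+z_1,\dots,a+z_\nu)$ is a local biholomorphism. This is the first assertion.

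For the second, fix $t$ and a singular point $a$. Consider the linear map that sends a tangent vector $v$ of $T$ to the principal part of $\Omega(v)$ at $a$. We claim that its rank is at least $\nu+1$.

If the principal part vanishes, then the function
$$\Omega_0(v)=-v(a)\,\partial_zZ\,Z^{-1}+Z\big(v(Q)-v(a)\partial_zQ\big)Z^{-1}$$
is holomorphic, because $\Omega-\hat F\Omega_0\hat F^{-1}$ has no pole. Suppose that $v(a)\ne0$. If $Q\ne0$, then $z$ times the second term has an unbounded eigenvalue, while $z$ times the first term is bounded, a contradiction. If $Q=0$, then $\partial_zZ\,Z^{-1}$ is holomorphic and $a$ is not singular. Hence $v(a)=0$. The eigenvalues of $v(Q)$ are then bounded, so $v(Q)=0$. The claim follows by completeness.

Now take a Schlesinger family with $k$ non-zero residues near $a$. The map $v\mapsto-\sum_jA_j\,v(u_j)/(\lambda-u_j)$, with the sum over these poles, has rank at most $k$. If such families converge to $\nabla$, then by Cauchy's formula these maps converge to the one above. Since rank is lower semicontinuous, eventually $k\ge\nu+1$. ∎

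## 4. Confluent Hamiltonians

At a given pole, write $\mathrm d\Psi_0^N(\Psi_0^N)^{-1}=A_0^N\mathrm d\lambda+\Omega_0^N$, and let $R_j$ be the residue of $A_0^N$ at $z_j$. The residue of $\Omega_0^N$ there is $-R_j\,\mathrm du_j$. Both parts of Theorem 0.3 rest on the following lemma.

**Lemma 4.1.** *Let $\phi^N\to\phi$ be smooth matrix functions on $D$, each $\phi^N$ being holomorphic near $0$. Let $\hat\phi$ be the Taylor series of $\phi$ at $0$. Then*
$$\sum_{j=0}^\nu\operatorname{Tr}\big(R_j\phi^N(z_j)\big)\to\operatorname*{res}_{z=0}\operatorname{Tr}(A_0\hat\phi),\qquad\sum_{j=0}^\nu\operatorname{Tr}\big(R_j\phi^N(z_j)\big)\mathrm du_j\to-\operatorname*{res}_{z=0}\operatorname{Tr}(\Omega_0\hat\phi).$$

*Proof.* The Taylor polynomial $\phi_k^N$ of degree $k$ is a polynomial in $z$ alone, and $\phi^N-\phi^N_k=O(|z|^{k+1})$ uniformly in $N$. For $j\ge1$, the residue $R_j$ is bounded by a power of $N$, the point $z_j$ is bounded by a negative power of $N$, and $\mathrm du_j$ is bounded. So for a sufficiently large fixed $k$ we may replace $\phi^N$ by $\phi_k^N$.

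The two sums then become
$$\frac1{2\pi i}\oint\operatorname{Tr}(A_0^N\phi_k^N)\,\mathrm dz\qquad\text{and}\qquad-\frac1{2\pi i}\oint\operatorname{Tr}(\Omega_0^N\phi_k^N)\,\mathrm dz,$$
taken over a fixed circle. On that circle we can pass to the limit. ∎

Suppose that $Z=z^L$. List the points $0$ and $\zeta^bw_j$ as $\omega_e$. Attach the matrix $\Lambda_e=\sigma^b\Theta_j$ to $\zeta^bw_j$, and the matrix $\Lambda_e=pL-\sum_{j,b}\sigma^b\Theta_j$ to $0$. We define
$$\tau_0^N=\prod_{\text{poles }a_i}\ \Big(\prod_{e<e'}(\omega_e-\omega_{e'})^{\operatorname{Tr}(\Lambda_e\Lambda_{e'})/p}\ \prod_{j=1}^{\nu_i}w_j^{-(p-1)\operatorname{Tr}(\Theta_j^2)/2}\Big).\tag{4.1}$$

*Proof of Theorem 0.3.* (a) By (3.4), near each $z_j$ the coefficient of $\mathrm d\lambda$ is
$$A^N=W^N(A_0^N+\phi^N)(W^N)^{-1},\qquad\phi^N=(W^N)^{-1}\partial_zW^N-\eta^N(\partial_z).$$
The function $\phi^N$ is holomorphic near the $z_j$ and tends to $F^{-1}\partial_zF$ on $D$. Therefore
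$$H_j^N=\tfrac12\operatorname*{res}_{z_j}\operatorname{Tr}(A^N)^2=\tfrac12\operatorname*{res}_{z_j}\operatorname{Tr}(A_0^N)^2+\operatorname{Tr}\big(R_j\phi^N(z_j)\big).$$
By Lemma 4.1, the contribution of the last terms to $\sum H_j^N\mathrm du_j$ tends to $\varpi$.

We compute the contribution of the first terms. The function $\operatorname{Tr}(A_0^N)^2=\operatorname{Tr}(L/z+\partial_zQ^N)^2$ is rational in $z$ and is $O(z^{-2})$ at infinity. Its residues add up to zero, so $\mathrm du_j$ may be replaced by $\mathrm dz_j$. In the variable $w$,
$$(L/z+\partial_zQ^N)\,\mathrm dz=\sum_e\frac{\Lambda_e\,\mathrm dw}{w-\omega_e}.$$
It follows that
$$\frac12\sum_{j=1}^\nu\operatorname*{res}_{z_j}\operatorname{Tr}(A_0^N)^2\,\mathrm dz_j=\sum_{j=1}^\nu\Big(\sum_{\omega_e\ne w_j}\frac{\operatorname{Tr}(\Theta_j\Lambda_e)}{w_j-\omega_e}-\frac{(p-1)\operatorname{Tr}\Theta_j^2}{2w_j}\Big)\mathrm dw_j.$$
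Since $\sigma L=L$, the collection $(\omega_e,\Lambda_e)$ is invariant under $(\omega,\Lambda)\mapsto(\zeta\omega,\sigma\Lambda)$. The right-hand side is therefore the logarithmic differential of the corresponding factor in (4.1).

This proves the convergence of the one-forms. They are closed, so $\varpi$ is closed, and integration gives the statement about $\tau$.

(b) The sectors, $Q^N$ and the $R_j$ do not depend on $\mu$, while $F$ and the $s_\alpha$ are holomorphic in $\mu$. Every step of Section 3 preserves holomorphic dependence, with locally uniform estimates.

Let $\delta$ be the differential in $\mu$. On a co-adjoint orbit parametrised as $g\xi g^{-1}$, the symplectic form is $\delta\langle\xi,g^{-1}\delta g\rangle$, up to a universal sign. We have $A_j^N=W^N(z_j)R_jW^N(z_j)^{-1}$, and the principal part of $A$ is that of $\hat FA_0\hat F^{-1}$. Lemma 4.1 gives
$$\sum_j\operatorname{Tr}\big(R_j\,((W^N)^{-1}\delta W^N)(z_j)\big)\longrightarrow\operatorname*{res}_{z=0}\operatorname{Tr}\big(A_0\hat F^{-1}\delta\hat F\big).$$
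Apply $\delta$ and sum over the poles. ∎

**Remark 4.2.** Let $p=1$ and $[L,Q]=0$. For $1\le k\le r$, let $v_k$ be the vector that varies $Q$ at one pole by minus the principal part of $z^k\partial_zQ$. Then
$$\varpi(v_k)=\tfrac12\operatorname*{res}_{z=0}z^k\operatorname{Tr}A^2-\tfrac12\operatorname*{res}_{z=0}z^k\operatorname{Tr}A_0^2 .$$
The last term depends only on the normal form. In these $r$ directions we thus recover the spectral invariants from which the Hamiltonians of [GMR] are built.

## 5. Arbitrary isomonodromic families

We now work over a closed polydisc $T$, with all objects holomorphic near it. Intermediate connections will be $\mathfrak{gl}_m$-valued. This is harmless, because the trace-free part of a Schlesinger family is a Schlesinger family. We use two known results.

**Factorisation** [IK, Theorem 2.3 and §6]. A null-homotopic holomorphic map from a Stein manifold to $SL_m(\mathbb C)$ is a product of matrices $1+fE_{ab}$, with $a\ne b$ and $f$ holomorphic. The number of factors is bounded in terms of $m$ and the dimension of the manifold.

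**Generic normal form** ([Ma] for the formal statement; [Si] and [Sa, §II.5] for the sectorial one). Near every point of a dense open subset of a smooth polar divisor, a flat meromorphic $GL_m$-connection satisfies (A1), (A2) and (A4), except that $\hat F$ lies in $GL_m(\mathcal O(T)((z)))$. One can take $Z=z^L$, with the eigenvalues of $L$ having real parts in $[0,1)$.

### 5.1. Elementary poles

Put $E=E_{11}$. We call a pole $\lambda=x(t)$ *elementary* if, with $y=\lambda-x(t)$, there is a local fundamental solution $P(y,t)\,y^{\pm E}K(t)$ in which $P$ and $K$ are holomorphic and invertible. If $K=1$, the pole is logarithmic. For a holomorphic matrix $W$,
$$W(0,t)=1\quad\Longrightarrow\quad y^{\pm E}W(y,t)\,y^{\mp E}\text{ is holomorphic and invertible near }y=0.\tag{5.1}$$

A *word* is a finite product of holomorphic maps $D\times T\to GL_m$ and of factors $(z-x)^{\pm E}$ with constant $x\in D$. Apply a word to a flat logarithmic connection, and suppose that its points $x$ are distinct and avoid the poles. By (5.1), the result has only logarithmic and elementary poles.

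**Lemma 5.1.** *An isomonodromic family with $k$ finite poles, all logarithmic or elementary, is a limit of Schlesinger families whose number of poles is bounded in terms of $k$, $m$ and $\dim T$.*

*Proof.* Consider an elementary pole with solution $\Psi=Py^{\pm E}K$. Absorbing a diagonal factor into $P$, we may assume that $\det K=1$. By the factorisation theorem, $K$ is a product of a bounded number of factors $e^{f(t)X}$ with $X=E_{ab}$. Write $K=K'e^{fX}$, where $K'$ has one factor fewer.

Fix $b>2\sup|f|$ and a small constant $y_0\ne0$. Put
$$y_1(t)=y_0e^{-1-f(t)/b},\qquad h=b+f+b\log\frac{y-y_1}{y-y_0}.$$
With the principal logarithm, $h$ is holomorphic off the segment $[y_0,y_1]$. This segment avoids $0$, and $h(0,t)=0$.

The function $\Psi'=Py^{\pm E}K'e^{hX}$ has constant monodromy, so it defines a local flat connection. Its poles at $y_0$ and $y_1$ are logarithmic. By (5.1), its pole at $0$ is elementary, with $K'$ in place of $K$. As $y_0\to0$, we have $\Psi'e^{-bX}\Psi^{-1}\to1$ locally uniformly for $y\ne0$.

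By patching, the given family is a limit of families with two more logarithmic poles and one factor fewer. Induction and a diagonal argument finish the proof. ∎

### 5.2. Proof of Theorem 0.4

(a) Replace each term $A_kz^{-k-1}$ in the principal parts of $A(\lambda,0)$ by $A_k/\prod_{j=0}^k(z-j\epsilon)$. This gives a function $A^\epsilon(\lambda)$ that has simple poles for $\epsilon\neq0$.

Let $Y_i(z,t)$ be the parallel transport of $\nabla$ from $0$ to $t$ at fixed $z=\lambda-a_i(t)\neq0$. It is a holomorphic map $(D\setminus\{0\})\times T\to SL_m$. It is null-homotopic because $Y_i(z,0)=1$.

The set $\mathcal X=\{(\lambda,t)\in\mathbb C\times T:|\lambda-a_i(t)|>\rho/2\text{ for all }i\}$ is a topologically trivial fibration over $T$. For small $\epsilon$, the connection $\mathrm d-A^\epsilon\mathrm d\lambda$ on the fibre over $0$ therefore extends to a flat bundle on $\mathcal X$, holomorphically in $\epsilon$. Near infinity, this extension is the pull-back of $\mathrm d-A^\epsilon\mathrm d\lambda$ by $\lambda$, and we use this to extend the bundle across infinity. On the $i$-th annulus $\rho/2<|z|<\rho$ it is
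$$\nabla_i^\epsilon=\mathrm d-A^\epsilon(a_i(0)+z)\,\mathrm dz,$$
and we glue in the trivial bundle over $D\times T$ by means of $Y_i$.

For $\epsilon=0$ we recover the trivial bundle carrying $\nabla$. Triviality on $\mathbb P^1$ is an open condition, so for small $\epsilon$ there is a trivialisation normalised at infinity and holomorphic in $(t,\epsilon)$. In it we obtain flat connections $\nabla^\epsilon\to\nabla$ on $\mathcal X$, with coefficients vanishing at infinity. On the annuli, $\nabla^\epsilon=(P_i^\epsilon Y_i)\cdot\nabla_i^\epsilon$, with $P_i^\epsilon$ holomorphic and invertible on $D\times T$.

Fix a small $\epsilon\neq0$ and factor $Y_i$ into matrices $1+fE_{ab}$. On a compact annulus, approximate each $f$ by the sum of a function holomorphic on $D\times T$ and finitely many terms $f_x(t)/(z-x)$ with $x$ small. We have
$$1+f_xE_{ab}/y=y^{-E_{aa}}(1+f_xE_{ab})\,y^{E_{aa}},\qquad y=z-x,$$
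so $Y_i$ is approximated by words $\tilde Y_i$. After a further perturbation, their points are distinct and avoid the poles of $\nabla_i^\epsilon$.

Patch $(P_i^\epsilon\tilde Y_i)\cdot\nabla_i^\epsilon$ with $\nabla^\epsilon$. The resulting family has only logarithmic and elementary finite poles, all within distance $\rho$ of the $a_i$. Outside these discs it is as close to $\nabla$ as we wish. Apply Lemma 5.1 and let $\rho\to0$.

(b) It suffices to find a suitable polydisc inside any given open subset of $T$. We may therefore assume the generic normal form at every pole.

We first factor $\hat F$ over the field of meromorphic functions of $t$. Multiply it by a scalar power of $z$, which is a word, to remove its pole. If its value at $z=0$ is singular, an invertible row operation makes the first row divisible by $z$. Dividing this row by $z$ lowers the order of the determinant. By induction, over a suitable smaller polydisc, $\hat F=M\hat F_1$. Here $M$ is a word with all its points at $z=0$, and $\hat F_1\in GL_m(\mathcal O(T)[[z]])$.

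The local frames $M$ define a new bundle, on which all poles of $\nabla$ are admissible. Over the centre of the polydisc, this bundle is a sum of line bundles. We make it trivial by changing the degrees of the summands one unit at a time, at distinct regular points. At each such point we use the frame $\Psi z^{\pm E}$, where $\Psi$ is a local fundamental solution whose value there is adapted to the splitting. The new poles are admissible, with $Q=0$ and $Z=z^{\mp E}$. The bundle remains trivial for nearby $t$.

Add the new points to the $a_i$. Then $\nabla=g\cdot\nabla'$, where $\nabla'$ has admissible poles and $g$ is rational in $\lambda$, equal to $1$ at infinity, and invertible away from the $a_i$. Near each $a_i$, $g$ is a word with all its points at $z=0$.

Move the points of these words to distinct small non-zero positions. Lemma 1.4(b) gives rational functions $\tilde g$, equal to $1$ at infinity, which differ from the new words by holomorphic invertible left factors. They tend to $g$ as the points return to $0$.

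Let $\nabla'^N\to\nabla'$ be given by Theorem 0.1(a). For fixed $\tilde g$ and large $N$, the family $\tilde g\cdot\nabla'^N$ has only logarithmic and elementary finite poles. Their number is independent of $\tilde g$ and $N$. Letting $N\to\infty$ and then $\tilde g\to g$, these families tend to $\nabla$. Lemma 5.1 and a diagonal argument complete the proof. ∎
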